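\documentclass[a4paper,12pt,twoside]{article}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Real}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\title{\bf Frontal geostrophic limit for viscous rotating compressible fluids}
\author{Claude}
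\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the three-dimensional compressible Navier--Stokes--Coriolis system when the Rossby number is much smaller than the Mach number. In this regime a limit equation had been obtained only with a bulk viscosity tending to infinity. We remove this penalization. For finite energy weak solutions with large ill-prepared data, we prove that on a slow time scale the density converges strongly, along a subsequence, to a solution of a two-dimensional fourth-order parabolic problem. The Mach number may remain of order one, and vacuum is allowed. For fixed viscosities and small Mach number the limit is the biharmonic heat equation. For a suitable vanishing viscosity it is the viscous frontal geostrophic equation. The proof rests on a nonlinear version of the cross term with which Hao, Hsiao and Li found a fourth-order damping in rotating shallow water.
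\end{abstract}

\section{Introduction}

The motion of a viscous barotropic fluid in a rotating frame is governed by the compressible Navier--Stokes--Coriolis system. Its dimensionless form is
\begin{equation}\label{nsc}
\left\{\begin{aligned}
&\partial_t\rho+\dive(\rho u)=0,\\
&\partial_t(\rho u)+\dive(\rho u\otimes u)+\frac1\eps\,e_3\times\rho u+\frac1{\delta^2}\nabla p(\rho)=\nu\cL u.
\end{aligned}\right.
\end{equation}
Here $\rho\gs0$ is the density, $u$ is the velocity, $p(\rho)=\rho^\gamma/\gamma$ with $\gamma>3/2$, and $\cL=\Delta+\lambda\nabla\dive$ with a fixed $\lambda>-1$. The parameters are the Rossby number $\eps>0$, the Mach number $\delta\in(0,1]$ and the inverse Reynolds number $\nu>0$. Unless stated otherwise, $x=(x_h,x_3)\in\T^3=(\Real/\mathbb Z)^3$. By reflection, this setting contains flows in a horizontally periodic layer with complete slip on the walls. For $\gamma=2$ and planar flows, \eqref{nsc} is the rotating shallow water system with constant viscosities.

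Global weak solutions of finite energy are provided by the theory of Lions \cite{Lions} and Feireisl--Novotn\'y--Petzeltov\'a \cite{FNP}. Their behavior as $\eps\to0$ is well understood when $\delta\lesssim\eps$. For $\delta=\eps$, Feireisl--Gallagher--Novotn\'y \cite{FGN} derived the viscous quasi-geostrophic equation; see \cite{BD} for shallow water and \cite{BFP} for Ekman layers. For $\delta\ll\eps$, planar incompressible flows were obtained in \cite{FGGN,FN}. Fujii--Watanabe \cite{FW1,FW2} constructed large strong solutions in $\Real^3$, again for $\delta\lesssim\eps$, and the low Mach number limit of the global ones was recently established in \cite{LLLY}.

Much less is known in the remaining regime $\eps\ll\delta$, where the pressure cannot balance the Coriolis force acting on a velocity of order one. Cheng--Tadmor \cite{CT} treated smooth inviscid planar flows with $\eps\ll\delta^2$ on time intervals of logarithmic length. For weak solutions the closest work is that of Fanelli \cite{Fan}, who took $\delta=\eps^\alpha$ with $0\ls\alpha<1$ and added a bulk viscosity tending to infinity. The resulting vorticity equation contains an additional unknown related to density oscillations. To our knowledge, no limit equation has been derived without that penalization. Oceanographers describe this regime by the frontal geostrophic equation of Cushman-Roisin \cite{CR} or, at small amplitude, by the model of Larichev--McWilliams \cite{LM}. We know of no rigorous derivation of either model.

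In this paper we determine the limit without penalization. Our starting point is an idea of Hao, Hsiao and Li \cite{HHL}. To the energy of a low-frequency block of rotating shallow water they add a cross term $(\Lambda^3h_k,c_k)$ between the height and the potential part of the velocity, where $\Lambda=|\nabla|$. This replaces Danchin's term $(\Lambda h_k,c_k)$ from \cite{Dan}. With this choice the viscous dissipation absorbs the Coriolis force, and the height is damped at the rate $|\xi|^4$. For \eqref{nsc}, the frequencies concerned are those below $\delta/\eps$, and the rate is $\nu(\eps/\delta)^2|\xi|^4$. Thus, when $\eps\ll\delta$, every fixed frequency is low, and the fourth-order damping should govern the motion on its own time scale. We therefore set
\begin{gather*}
\eta=\frac\eps\delta,\qquad \kappa=\nu\eps,\qquad \sigma=\frac\eta\nu,\qquad \tau=\nu\eta^2t,\\
\rho=1+\delta r,\qquad u=\eta v,\qquad m=\rho v.
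\end{gather*}
Note that $\kappa\sigma=\delta\eta^2$. Define
\begin{gather*}
H_\delta(r)=\frac{\rho^\gamma-1-\gamma(\rho-1)}{\gamma(\gamma-1)\delta^2},\qquad
\Pi_\delta(r)=\frac{p(\rho)-p(1)}{\delta}=r+(\gamma-1)\delta H_\delta(r),
\end{gather*}
extended by continuity to $H_0(r)=r^2/2$ and $\Pi_0(r)=r$. Then \eqref{nsc} becomes
\begin{equation}\label{slow}
\left\{\begin{aligned}
&\kappa\,\partial_\tau r+\dive m=0,\\
&\kappa\eta^2\partial_\tau m+\kappa\sigma\dive(\rho v\otimes v)+e_3\times m+\nabla\Pi_\delta(r)=\kappa\cL v,
\end{aligned}\right.
\end{equation}
with energy and dissipation
\[
E=\int\Big(\frac{\eta^2}{2}\rho|v|^2+H_\delta(r)\Big)dx,\qquad D(v)=\int\big(|\nabla v|^2+\lambda|\dive v|^2\big)dx.
\]

We write $\av{\cdot}$ for the mean in $x_3$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\curl v=\partial_1v_2-\partial_2v_1$. The limit problem, for $r=r(\tau,x_h)$ and $\rho=1+\delta r\gs0$, is
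\begin{equation}\label{fg}
\partial_\tau r+\Delta\curl\av{v}=\sigma\curl\dive\av{\rho v\otimes v},\qquad \rho v_h=\nabla^\perp\Pi_\delta(r).
\end{equation}
In the absence of vacuum it is the single equation
\begin{equation}\label{fgs}
\partial_\tau r+\Delta^2\psi=\sigma\curl(\rho\,v\cdot\nabla v),\qquad \psi=H_\delta'(r),\quad v=(\nabla^\perp\psi,0).
\end{equation}
The right-hand side is of third order, so \eqref{fgs} is parabolic. It has a local smooth solution for smooth data with $\rho>0$.

We consider a sequence of parameters such that
\begin{equation}\label{par}
\eta_n\to0,\qquad \kappa_n\to0,\qquad \delta_n\to\delta_*\in[0,1],\qquad \sigma_n\to\sigma_*\in[0,\infty).
\end{equation}
With $\gamma_0=\min(2,\gamma)$, we assume that the initial data satisfy
\begin{equation}\label{data}
\begin{gathered}
\sup_nE_n(0)<\infty,\qquad \int r_n(0)\,dx=0,\qquad \int m_n(0)\,dx=0,\\
\av{r_n(0)}\rightharpoonup r_0\quad\text{in }L^{\gamma_0}(\T^2).
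\end{gathered}
\end{equation}
The condition on the momentum is only a choice of frame. Indeed, $U=\int\rho u\,dx$ solves $\eps U'+e_3\times U=0$, and $(\rho,u-U)(t,x+\int_0^tU)$ is again a solution of \eqref{nsc}. We call the data \emph{prepared} if $E_n(0)\to\int H_{\delta_*}(r_0)\,dx$. Weak and admissible solutions are defined in Section 2. Our main results are the following.

\begin{theorem}\label{thm1}
Let $(r_n,v_n)$ be finite energy weak solutions of \eqref{slow} satisfying \eqref{par} and \eqref{data}. There is a weak solution $(r,v)$ of \eqref{fg}, with parameters $(\delta_*,\sigma_*)$ and initial value $r_0$, such that, along a subsequence and for all $T<\infty$,
\begin{align*}
&r_n\to r,\quad H_{\delta_n}(r_n)\to H_{\delta_*}(r)&&\text{in }L^1((0,T)\times\T^3),\\
&\av{r_n}\to r&&\text{in }C_w([0,T];L^{\gamma_0}(\T^2)),\\
&v_n\rightharpoonup v&&\text{in }L^2(0,\infty;H^1(\T^3)).
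\end{align*}
If $\sigma_*=0$, or if the data are prepared, then $(r,v)$ is admissible.
\end{theorem}

Let $H_\delta(r|\tilde r)=H_\delta(r)-H_\delta(\tilde r)-H_\delta'(\tilde r)(r-\tilde r)$.

\begin{theorem}\label{thm2}
Assume in addition that $\sigma_*=0$ or that the data are prepared. Let $(\tilde r,\tilde v)$ be a smooth solution of \eqref{fgs} on $[0,T]\times\T^2$, with parameters $(\delta_*,\sigma_*)$, such that $\tilde r(0)=r_0$ and $1+\delta_*\tilde r>0$. Then, for the whole sequence and every $\tau_0\in(0,T)$,
\begin{equation}\label{strong}
\sup_{\tau_0\ls\tau\ls T}\int\Big(\frac12\rho_n|u_n|^2+H_{\delta_n}(r_n|\tilde r)\Big)dx+\int_{\tau_0}^T\norm{v_n-\tilde v}_{H^1}^2\,d\tau\to0.
\end{equation}
For prepared data one may take $\tau_0=0$. If $\delta_*=0$ and $r_0$ is smooth, then $\tilde r$ is global and one may take $T=\infty$. If $\delta_*=\sigma_*=0$, then \eqref{strong} holds for all $\tau_0>0$ with $T=\infty$ and $\tilde r=e^{-\tau\Delta^2}r_0$, with no smoothness assumption on $r_0$.
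\end{theorem}

For fixed viscosity $\nu=1$ and $\delta=\eps^\alpha$ we have $\sigma_*=0$, so both theorems apply to ill-prepared data. The vertical mean of the density fluctuation does not move for $t$ of order one. It evolves for $t\sim\eps^{-2(1-\alpha)}$ according to
\[
\partial_\tau r+\Delta^2r=0\quad(0<\alpha<1),\qquad \partial_\tau\rho+\frac{1}{\gamma-1}\Delta^2\rho^{\gamma-1}=0\quad(\alpha=0),
\]
the second equation being valid away from vacuum. If $\nu\sim\eta$, the convection survives. For $\delta=1$ and $\gamma=2$, equation \eqref{fgs} reads
\[
\partial_\tau\rho+\Delta^2\rho=\sigma\,\nabla^\perp\rho\cdot\nabla\Big(\rho\Delta\rho+\frac12|\nabla\rho|^2\Big),
\]
which is the equation of \cite{CR} with viscosity. For $\delta=0$ it reads $\partial_\tau r+\Delta^2r=\sigma\nabla^\perp r\cdot\nabla\Delta r$, the viscous form of the model of \cite{LM}.

The fixed viscosity limit with $0<\alpha<1$ also holds in the infinite layer used in \cite{FGN,Fan}.

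\begin{theorem}\label{thm3}
Let $\Omega=\Real^2\times\T$, $\nu=1$ and $\delta=\eps^\alpha$ with $0<\alpha<1$. Let $(r_\eps,v_\eps)$ be distributional solutions of the Cauchy problem for \eqref{slow} in $\Omega$, with $\rho_\eps\gs0$, $v_\eps\in L^2_{\rm loc}([0,\infty);H^1(\Omega))$, and $\sup_{\tau\gs0}E_\eps+\int_0^\infty D(v_\eps)\,d\tau$ bounded. If $\av{r_\eps(0)}\to r_0\in L^2(\Real^2)$ in distributions, then $r_\eps\to r=e^{-\tau\Delta^2}r_0$ and $v_{\eps,h}\to\nabla^\perp r$ in distributions on $(0,\infty)\times\Omega$.
\end{theorem}

We do not treat no-slip walls or the case $\sigma_*=\infty$, and we do not claim uniqueness for \eqref{fg} in the presence of vacuum.

The main difficulty is the compactness of the density. The continuity equation in \eqref{slow} carries a small factor in front of the time derivative, so the usual propagation of compactness from the initial data is not available. We obtain compactness from the damping instead. Following \cite{HHL}, we choose a cross term whose Coriolis contribution is small compared with the dissipation. We build it from the nonlinear test functions of \cite{Lions,FNP}, add a vertical component, and read the result as a double integral in the manner of Bresch--Jabin \cite{BJ}. The inertial oscillations are handled by compensated compactness, in the spirit of \cite{LiM,GSR}. The initial layer is treated by a pointwise inequality based on Hedberg's optimization argument \cite{Hed}, and uniqueness by the relative energy method, for which see \cite{FJN}.

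Section 2 contains the definitions and some properties of weighted averages. The a priori estimates are proved in Section 3. In Section 4 we pass to the limit, study the initial layer and uniqueness, and complete the proofs of the three theorems.

\section{Weak solutions and averaging operators}

Functions on $\T^2$ are regarded as functions on $\T^3$, and $\norm{\cdot}_s$ is the $L^s$ norm. We fix
\[
q=\frac{2\gamma}{\gamma-1}\in(2,6),\qquad \theta=1-\frac{3}{2\gamma}\in(0,1),
\]
so that $\norm f_q\ls\norm f_2^\theta\norm f_6^{1-\theta}$. Constants $C$ and $c$ depend on $\gamma$, $\lambda$ and the bound on the initial energy. Further dependence is shown by subscripts. Constants in estimates for \eqref{slow} never depend on $\eps$, $\delta$ or $\nu$. We always assume $\eta\ls1$, and we write $\Pi=\Pi_\delta(r)$.

\begin{definition}
A finite energy weak solution of \eqref{slow} is a distributional solution with $\rho\gs0$, $\rho\in C_w([0,\infty);L^\gamma)$, $m\in C_w([0,\infty);L^{q'})$ and $v\in L^2_{\rm loc}([0,\infty);H^1)$ which has the following two properties. First,
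\begin{equation}\label{ren}
\frac\kappa\delta\,\partial_\tau B(\rho)+\dive(B(\rho)v)+(\rho B'(\rho)-B(\rho))\dive v=0
\end{equation}
for all $B\in C^1([0,\infty))$ that are constant near infinity. Second,
\begin{equation}\label{en}
E(\tau)+\int_s^\tau D(v)\ls E(s)
\end{equation}
for $s=0$ and for a.e.\ $s>0$, and for all $\tau\gs s$.
\end{definition}

This is the usual notion \cite{FNP}, written in the slow variables. For a smooth $\varphi=\varphi(\tau,x_h)$ put $\Phi=(\nabla^\perp\varphi,0)$. Test the momentum equation with $\Phi$. Since $\dive\Phi=0$ and $(e_3\times m)\cdot\Phi=m\cdot\nabla\varphi$, the continuity equation gives the classical potential vorticity identity
\begin{multline}\label{pv}
\Big[\int(r\varphi+\eta^2m\cdot\Phi)\Big]_0^\tau\\
=\int_0^\tau\!\!\int\big(r\partial_\tau\varphi+\eta^2m\cdot\partial_\tau\Phi-\nabla v:\nabla\Phi+\sigma\rho v\otimes v:\nabla\Phi\big).
\end{multline}

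\begin{definition}\label{deflim}
A weak solution of \eqref{fg} is a pair
\[
r\in C_w([0,\infty);L^{\gamma_0}(\T^2)),\qquad v\in L^2(0,\infty;H^1(\T^3))
\]
with the following properties.

{\rm(i)} One has $\rho=1+\delta r\gs0$, $\int r=0$ and $\int\rho v=0$, and $\cE(\tau)=\int H_\delta(r(\tau))$ is bounded.

{\rm(ii)} One has $\rho v_h=\nabla^\perp\Pi$, and \eqref{pv} holds with $\eta=0$.

{\rm(iii)} One has $\cE(\tau)+\int_s^\tau D(v)\ls\cE(s)$ for a.e.\ $s>0$ and all $\tau\gs s$.

\noindent It is called admissible if {\rm(iii)} also holds for $s=0$.
\end{definition}

If $\rho\gs0$, $\int\rho=1$ and $\norm\rho_\gamma\ls C$, then the H\"older, Sobolev and Poincar\'e inequalities give
\begin{equation}\label{poin}
\int\rho|f||g|\ls C\norm f_q\norm g_q,\qquad \norm f_q\ls C\norm f_{H^1}\ls C\norm{\nabla f}_2+C\Big|\int\rho f\Big|.
\end{equation}

\begin{lemma}\label{lem.bd}
A finite energy weak solution with $\int r(0)=0$ and $\int m(0)=0$ satisfies
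\begin{gather*}
\norm r_{\gamma_0}+\norm\Pi_1+\norm\rho_\gamma\ls C,\qquad \norm m_{q'}\ls C\min(\eta^{-1},\norm v_{H^1}),\\
\int_0^\infty\norm v_{H^1}^2\,d\tau\ls C.
\end{gather*}
\end{lemma}

\begin{proof}
Uniformly in $\delta$,
\begin{equation}\label{Hsize}
H_\delta(r)\approx r^2\quad\text{if }\rho\ls2,\qquad H_\delta(r)\approx\delta^{-2}\rho^\gamma\quad\text{if }\rho\gs2.
\end{equation}
This gives the first bound. The second follows from $\norm m_{q'}\ls\norm\rho_\gamma^{1/2}\norm{\sqrt\rho v}_2$ and $\norm m_{q'}\ls\norm\rho_\gamma\norm v_q$. Integrating \eqref{slow} in space shows that $\int\rho=1$ and $\int m=0$ for all times. Since $D(v)\gs c\norm{\nabla v}_2^2$, the last bound follows from \eqref{en} and \eqref{poin}.
\end{proof}

For $0<\ell\ls1$ let $G_\ell=e^{\ell^2\Delta}$, $f^\ell=G_\ell f$ and $K_\ell f=\av{G_\ell f}$. On $\T^3$, both operators are convolutions with smooth, even, strictly positive kernels of mass one, which we denote by the same letters. In particular $\rho^\ell\gs c_\ell>0$ whenever $\rho\gs0$ and $\int\rho=1$. The next lemma concerns averages weighted by the density.

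\begin{lemma}\label{lem.var}
Let $\rho$ be as in \eqref{poin} and let $z\in H^1(\T^3;\mathbb C)$. Then
\[
\int\Big|(\rho z^2)^\ell-\frac{((\rho z)^\ell)^2}{\rho^\ell}\Big|\ls\int\rho|z|^2-\int\frac{|(\rho z)^\ell|^2}{\rho^\ell}\ls C\ell^{2\theta}\norm{\nabla z}_2^2.
\]
\end{lemma}

\begin{proof}
Fix $x$. Let $\mu$ be the probability measure $G_\ell(x-y)\rho(y)\,dy/\rho^\ell(x)$, and let $z_\mu=\int z\,d\mu$. At the point $x$,
\begin{gather*}
(\rho z^2)^\ell-\frac{((\rho z)^\ell)^2}{\rho^\ell}=\rho^\ell\int(z-z_\mu)^2d\mu,\\
(\rho|z|^2)^\ell-\frac{|(\rho z)^\ell|^2}{\rho^\ell}=\rho^\ell\int|z-z_\mu|^2d\mu.
\end{gather*}
This proves the first inequality. The last integral does not decrease if $z_\mu$ is replaced by $z(x)$. By \eqref{poin}, the middle member of the statement is therefore at most $C\int G_\ell(y)\norm{z-z(\cdot+y)}_q^2\,dy$. Interpolation between $L^2$ and $L^6$ gives $\norm{z-z(\cdot+y)}_q\ls C|y|^\theta\norm{\nabla z}_2$, and the lemma follows.
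\end{proof}

\begin{lemma}\label{lem.chain}
For a weak solution of \eqref{fg}, the function $\psi=H_\delta'(r)$ satisfies $\nabla^\perp\psi=v_h\mathbf 1_{\{\rho>0\}}=\av{v_h}\mathbf 1_{\{\rho>0\}}$ for a.e.\ $\tau$.
\end{lemma}

\begin{proof}
There is nothing to prove if $\delta=0$. If $\delta>0$, then $\nabla^\perp\rho^\gamma=\gamma\delta\rho v_h\in L^1$. By the chain rule, for $a>0$,
\[
\nabla^\perp(\rho^\gamma+a)^{1-1/\gamma}=(\gamma-1)\delta\,\rho(\rho^\gamma+a)^{-1/\gamma}v_h.
\]
Let $a\to0$, and use $\psi=(\rho^{\gamma-1}-1)/((\gamma-1)\delta)$. Averaging in $x_3$ gives the second form.
\end{proof}

\section{A priori estimates}

For $k\gs2$, choose $B_k\in C^1([0,\infty))$ with $0\ls B_k'\ls1$, equal to $\rho-1$ on $[0,k]$ and constant on $[k+1,\infty)$. Put
\[
b=\delta^{-1}B_k(\rho),\qquad z=v_1+iv_2,\qquad \fm=\rho z,\qquad \partial=\partial_1+i\partial_2.
\]

\begin{proposition}\label{prop.apriori}
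Consider a solution as in Lemma~\ref{lem.bd}, and let $T>0$, $k\gs2$ and $0<\ell\ls1$. Then
\begin{equation}\label{damp}
\begin{aligned}
I_{k,\ell}&:=\int_0^T\!\!\iint K_\ell(x-y)\big(\Pi(x)-\Pi(y)\big)\big(b(x)-b(y)\big)\,dx\,dy\,d\tau\\
&\ls C_Tk^{1/4}\ell^\theta+C_{T,k,\ell}(\kappa+\eta^2).
\end{aligned}
\end{equation}
Moreover, for $\chi\in C^1([0,T]\times\T^3)$ and all $\tau\ls T$,
\begin{equation}\label{osc}
\Big|\int_0^\tau\!\!\int\Big(\rho z^2-i\,\frac{\fm^\ell\,\partial\Pi^\ell}{\rho^\ell}\Big)\chi\Big|\ls C_\chi\ell^\theta+C_{T,\chi,\ell}(\kappa+\eta).
\end{equation}
\end{proposition}

The integrand in \eqref{damp} is nonnegative, because $\Pi$ and $b$ are nondecreasing functions of $\rho$. Since $K_\ell$ does not depend on $x_3$, the estimate controls both the small horizontal scales and the whole vertical variation of the density. The proof occupies the rest of this section.

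\subsection{The cross term}

Define
\[
\phi=\cB_\ell b=\phi'+\phi''e_3,\qquad \phi'=\nabla\Delta^{-1}(1-G_\ell)b,\qquad \phi''=\partial_3^{-1}(G_\ell-K_\ell)b.
\]
Here $\partial_3^{-1}$ is the inverse of $\partial_3$ on functions of vertical mean zero. Then
\[
\dive\phi=b-K_\ell b,\qquad (e_3\times m)\cdot\phi=(e_3\times m)\cdot\phi'.
\]
The map $b\mapsto\phi''$ is smoothing. By the Calder\'on--Zygmund theorem, $\cB_\ell:L^s\to W^{1,s}$ and $\cB_\ell\dive:L^s\to L^s$ are therefore bounded for $1<s<\infty$, with norms $C_{s,\ell}$.

For $\rho\gs2$ we have $B_k(\rho)^2\ls\min(\rho,k)^2\ls k^{1/2}\rho^\gamma$. Hence \eqref{Hsize} gives
\begin{equation}\label{bb}
\norm b_2\ls Ck^{1/4},\qquad \norm b_\infty\ls k/\delta.
\end{equation}
Plancherel's theorem and the Sobolev inequality give $\norm{\phi'}_2\ls C\ell\norm b_2$ and $\norm{\phi'}_6\ls C\norm b_2$. Consequently
\begin{equation}\label{phis}
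\norm{\phi'}_q\ls Ck^{1/4}\ell^\theta.
\end{equation}
By \eqref{ren}, $\kappa\partial_\tau b=-\dive(B_kv)-(\rho B_k'-B_k)\dive v$. Both coefficients are bounded by $C_k$, so
\begin{equation}\label{phit}
\norm{\kappa\partial_\tau\phi}_q\ls C_{k,\ell}\norm v_{H^1}.
\end{equation}

The cross term is $\kappa\eta^2\int m\cdot\phi$. Its evolution is found by testing the momentum equation with $\phi$:
\begin{equation}\label{cross}
\begin{aligned}
\int_0^T\!\!\int\Pi\,(b-K_\ell b)={}&\int_0^T\!\!\int(e_3\times m)\cdot\phi'\\
&+\kappa\int_0^T\!\!\int(\nabla v:\nabla\phi+\lambda\dive v\dive\phi)\\
&-\kappa\sigma\int_0^T\!\!\int\rho v\otimes v:\nabla\phi\\
&+\kappa\eta^2\Big[\int m\cdot\phi\Big]_0^T-\eta^2\int_0^T\!\!\int m\cdot\kappa\partial_\tau\phi.
\end{aligned}
\end{equation}
To justify this, first test with $G_a\phi$, which belongs to $H^1(0,T;C^j)$ for every $j$, and then let $a\to0$. The left-hand side converges because $\Pi\in L^1$ and $G_a\dive\phi\to\dive\phi$ boundedly and in measure. The other terms converge by the bounds in the next subsection.

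\subsection{The damping of the density}

Since $K_\ell$ is even and has mass one, the left-hand side of \eqref{cross} equals $I_{k,\ell}/2$. We estimate the five terms on the right with Lemma~\ref{lem.bd}.

By \eqref{phis}, the Coriolis term is at most
\[
\int_0^T\norm m_{q'}\norm{\phi'}_q\,d\tau\ls C\sqrt T\,k^{1/4}\ell^\theta.
\]
By the first bound in \eqref{bb}, the viscous term is at most $C_{k,\ell}\sqrt T\kappa$.

For the convective term, let $1/s=2/3-1/\gamma$, so that $1<s<\infty$. The second bound in \eqref{bb} and the relation $\kappa\sigma=\delta\eta^2$ give
\[
\kappa\sigma\int_0^T\norm\rho_\gamma\norm v_6^2\norm{\nabla\phi}_s\,d\tau\ls C_{k,\ell}\frac{\kappa\sigma}{\delta}=C_{k,\ell}\eta^2.
\]
The boundary term is at most $C_{k,\ell}\kappa\eta$, because $\norm m_{q'}\ls C/\eta$ and $\norm\phi_q\ls C_{k,\ell}$. By \eqref{phit}, the last term is at most $C_{k,\ell}\eta^2\int_0^T\norm v_{H^1}^2\ls C_{k,\ell}\eta^2$. This proves \eqref{damp}.

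\subsection{The inertial oscillations}

We have $\norm{\chi-\chi^\ell}_\infty\ls C_\chi\ell$. Lemmas~\ref{lem.bd} and \ref{lem.var} therefore give
\begin{equation}\label{favre}
\Big|\int_0^\tau\!\!\int\Big(\rho z^2-\frac{(\fm^\ell)^2}{\rho^\ell}\Big)\chi\Big|\ls C_\chi(\ell+\ell^{2\theta})\ls C_\chi\ell^\theta.
\end{equation}
In complex notation, the mollified horizontal momentum equation and the mollified continuity equation are
\[
\kappa\eta^2\partial_\tau\fm^\ell+i\fm^\ell+\partial\Pi^\ell=F,\qquad \kappa\partial_\tau\rho^\ell=-\delta\dive m^\ell,
\]
where $F$ collects the viscous and convective terms. Pointwise,
\[
|F|\ls C_\ell\big(\kappa\norm v_{H^1}+\eta^2\norm v_{H^1}^2\big),\qquad |m^\ell|+|\nabla m^\ell|\ls C_\ell\min(\eta^{-1},\norm v_{H^1}).
\]
Multiplying the first equation by $\fm^\ell/\rho^\ell$, we obtain
\[
i\frac{(\fm^\ell)^2}{\rho^\ell}+\frac{\fm^\ell\partial\Pi^\ell}{\rho^\ell}
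=\frac{F\fm^\ell}{\rho^\ell}-\frac{\kappa\eta^2}2\partial_\tau\frac{(\fm^\ell)^2}{\rho^\ell}+\frac{\delta\eta^2}2\frac{(\fm^\ell)^2}{(\rho^\ell)^2}\dive m^\ell.
\]
Recall that $\rho^\ell\gs c_\ell$. The first and third terms on the right are bounded by $C_\ell(\kappa+\eta)\norm v_{H^1}^2$. In the second term we integrate by parts against $\chi$ and use $\eta^2|\fm^\ell|^2\ls C_\ell$. Its contribution, including both boundary terms, is at most $C_{T,\chi,\ell}\kappa$. Together with \eqref{favre}, this proves \eqref{osc} and Proposition~\ref{prop.apriori}.\hfill$\Box$

\section{Convergence and uniqueness}

We now prove the three theorems. Until the last subsection we assume \eqref{par} and \eqref{data}, and we extract subsequences without relabeling.

\subsection{Compactness of the density}

For $\varphi\in C^\infty(\T^2)$, identity \eqref{pv} and Lemma~\ref{lem.bd} show that $\int(r_n\varphi+\eta_n^2m_n\cdot\Phi)$ is bounded in $W^{1,1}(0,T)$. Also $\eta_n^2\norm{m_n}_{q'}\ls C\eta_n$. By Helly's theorem and a diagonal argument, $\av{r_n(\tau)}$ converges weakly in $L^{\gamma_0}(\T^2)$ to some $r(\tau)$ for every $\tau\gs0$, with $r(0)=r_0$. By dominated convergence,
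\begin{equation}\label{Kconv}
K_\ell r_n\to K_\ell r\quad\text{in }L^1((0,T)\times\T^3)\quad\text{for each }\ell.
\end{equation}
We write $I^n_{k,\ell}$ for the integral in \eqref{damp}, so that
\begin{equation}\label{Ilim}
\limsup_nI^n_{k,\ell}\ls C_Tk^{1/4}\ell^\theta.
\end{equation}

\emph{Convergence in $L^1$.} Fix $a>0$ and $L>0$. The function
\[
(\delta,s,s')\mapsto(\Pi_\delta(s)-\Pi_\delta(s'))(s-s')
\]
is continuous and positive on the compact set defined by $\delta\in[0,1]$, $|s|,|s'|\ls L$, $|s-s'|\gs a$ and $1+\delta s,\,1+\delta s'\gs0$. Hence it has a positive lower bound there. With $k=L+2$ we have $b_n=r_n$ wherever $|r_n|\ls L$. Therefore
\begin{align*}
\norm{r_n-K_\ell r_n}_{L^1((0,T)\times\T^3)}&\ls\int_0^T\!\!\iint K_\ell(x-y)|r_n(x)-r_n(y)|\\
&\ls aT+C_{a,L}I^n_{k,\ell}+4\int_0^T\!\!\int_{\{|r_n|>L\}}|r_n|.
\end{align*}
The last term is at most $CTL^{1-\gamma_0}$. Let $n\to\infty$, then $\ell\to0$, and finally $a\to0$ and $L\to\infty$. Since $K_\ell r\to r$ as $\ell\to0$, \eqref{Kconv} and \eqref{Ilim} give $r_n\to r$ in $L^1((0,T)\times\T^3)$.

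\emph{Absence of concentration.} We claim that
\begin{equation}\label{equi}
\lim_{L\to\infty}\limsup_n\int_0^T\!\!\int_{\{|r_n|>L\}}H_{\delta_n}(r_n)=0.
\end{equation}
Choose $L_\ell$, independent of $n$ and $\tau$, with $K_\ell|r_n|\ls L_\ell$. For every $x$, the set $A=\{y:|r_n(y)|\ls2L_\ell\}$ has measure at least $1/2$ with respect to $K_\ell(x-y)\,dy$. Let
\[
J(x,y)=(\Pi_n(x)-\Pi_n(y))(b_n(x)-b_n(y)).
\]

Suppose first that $\delta_*=0$, and take $k=2$. For large $n$ we have $1/2\ls\rho_n\ls3/2$ on $A$. Let $y\in A$ and $|r_n(x)|\gs4L_\ell$. If $\rho_n(x)\ls2$, the convexity of $p$ gives
\[
J\gs c|r_n(x)-r_n(y)|^2\gs c\,r_n(x)^2.
\]
If $\rho_n(x)\gs2$, then $J\gs c\delta_n^{-2}\rho_n(x)^\gamma$. In both cases $J\gs cH_{\delta_n}(r_n(x))$ by \eqref{Hsize}. Thus the upper limit in \eqref{equi} with $L=4L_\ell$ is at most $C_T\ell^\theta$, and we let $\ell\to0$.

Suppose now that $\delta_*>0$. Take $\ell=1$ and $k\gs2(1+2L_1)$. For $y\in A$ and $\rho_n(x)\gs k$ we have $\rho_n(y)\ls k/2$, so $J\gs ckH_{\delta_n}(r_n(x))$. Hence
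\[
\limsup_n\int_0^T\!\!\int_{\{\rho_n\gs k\}}H_{\delta_n}(r_n)\ls C_Tk^{-3/4}.
\]
Since $r_n\gs-1/\delta_n$ and $\delta_*>0$, this proves \eqref{equi}.

Put $\rho=1+\delta_*r$ and $\Pi=\Pi_{\delta_*}(r)$. By \eqref{equi} and Vitali's theorem,
\begin{equation}\label{conv}
\begin{gathered}
H_{\delta_n}(r_n)\to H_{\delta_*}(r),\quad \Pi_n\to\Pi\quad\text{in }L^1((0,T)\times\T^3),\\
\rho_n\to\rho\quad\text{in }L^2(0,T;L^\gamma).
\end{gathered}
\end{equation}
For the last statement we also used $\rho_n^\gamma\ls C(1+H_{\delta_n}(r_n))$ and the uniform bound in $L^\gamma$.

\subsection{Passage to the limit}

We may assume that $v_n\rightharpoonup v$ in $L^2(0,\infty;H^1)$. By \eqref{conv} and Lemma~\ref{lem.bd}, $m_n\rightharpoonup\rho v$ in $L^2(0,T;L^{q'})$. In particular $\int\rho v=0$. In the momentum equation of \eqref{slow}, every term containing $\kappa$ tends to zero. Thus
\[
\rho v_h=\nabla^\perp\Pi,\qquad\text{that is,}\qquad \fm=i\partial\Pi.
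\]

Next, observe that
\[
\rho v\otimes v:\nabla\Phi=-\operatorname{Re}(\rho z^2)\,\partial_1\partial_2\varphi+\tfrac12\operatorname{Im}(\rho z^2)\,(\partial_1^2-\partial_2^2)\varphi.
\]
So only the limit of $\rho_nz_n^2$ is needed. Fix $\ell$. By \eqref{conv}, the functions $\partial\Pi_n^\ell/\rho_n^\ell$ converge boundedly and in measure, while $\fm_n^\ell\rightharpoonup\fm^\ell$ in $L^2$. Hence
\[
i\,\frac{\fm_n^\ell\partial\Pi_n^\ell}{\rho_n^\ell}\rightharpoonup i\,\frac{\fm^\ell\partial\Pi^\ell}{\rho^\ell}=\frac{(\fm^\ell)^2}{\rho^\ell}\quad\text{in }L^2((0,T)\times\T^3).
\]
Weak convergence in $L^2(0,T)$ implies uniform convergence of primitives. Apply \eqref{osc} to the sequence and \eqref{favre} to the limit, whose proof uses only Lemma~\ref{lem.var} and the bounds on $\rho$ and $v$. Letting $n\to\infty$ and then $\ell\to0$, we find
\[
\int_0^\tau\!\!\int\rho_nz_n^2\chi\to\int_0^\tau\!\!\int\rho z^2\chi\quad\text{uniformly for }\tau\in[0,T].
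\]
Thus the right-hand side of \eqref{pv} converges uniformly in $\tau$. It follows that $\av{r_n}\to r$ in $C_w([0,T];L^{\gamma_0})$, and that $(r,v)$ satisfies \eqref{pv} with $\eta=0$.

Finally, $\eta_n^2\int\rho_n|v_n|^2\ls C\eta_n^2\norm{v_n}_{H^1}^2$ tends to zero in $L^1(0,\infty)$. By \eqref{conv}, after a further extraction there is a set $S\subset(0,\infty)$ of full measure such that, for $s\in S$,
\begin{equation}\label{S}
E_n(s)\to\cE(s),\qquad\text{and \eqref{en} holds from time $s$ for every $n$.}
\end{equation}
If the data are prepared, we add $0$ to $S$. Passing to the limit in \eqref{en} gives Definition~\ref{deflim}(iii) for $s,\tau\in S$. The inequality extends to all $\tau\gs s$ by the weak continuity of $r$ and the convexity of $H_{\delta_*}$. This proves Theorem~\ref{thm1}, except for admissibility when $\sigma_*=0$.

\subsection{The initial layer}

For ill-prepared data, part of the initial energy is carried by fast waves. The following proposition shows that, when $\sigma_*=0$, none of this part passes into the slow motion. It completes the proof of Theorem~\ref{thm1}.

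\begin{proposition}\label{prop.layer}
Every weak solution of \eqref{fg} with $\sigma=0$ is admissible.
\end{proposition}

\begin{proof}
It suffices to find times $s_j\to0$ from which Definition~\ref{deflim}(iii) holds and for which $\limsup\cE(s_j)\ls\cE(0)$. If $\delta=0$, then $r$ solves $\partial_\tau r+\Delta^2r=0$ in $L^\infty(L^2)$. Hence $r=e^{-\tau\Delta^2}r_0$, and $\cE$ is continuous.

Let $\delta>0$. The constants in this proof may depend on $\delta$. Since mass is conserved, we must show that $\limsup\norm{\rho(s_j)}_\gamma\ls\norm{\rho_0}_\gamma$, where $\rho_0=1+\delta r_0$. By \eqref{fg},
\[
\rho(s)=\rho_0+\Delta Z(s),\qquad Z(s)=-\delta\int_0^s\curl\av v\,d\tau.
\]
Put $d(s)=\int_0^sD(v)$, so that $\norm{Z(s)}_2\ls C\sqrt{s\,d(s)}$. Outside any given null set we can choose $s_j\in(2^{-j-1},2^{-j})$ with $D(v(s_j))\ls2^{j+2}d(2^{-j})$. Then
\begin{equation}\label{Zsmall}
\norm{\nabla v(s_j)}_2\norm{Z(s_j)}_2\to0,\qquad \norm{Z(s_j)}_\gamma\to0.
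\end{equation}
The second limit holds because $Z$ is bounded in $W^{2,\gamma}(\T^2)$ and tends to zero in $L^2$.

Fix $s=s_j$ and work on $\T^2$. Let $\cM$ be the Hardy--Littlewood maximal operator and let $g=\rho^{\gamma-1}$. By Lemma~\ref{lem.chain}, $\nabla g=W\mathbf 1_{\{\rho>0\}}$, where $W\in H^1(\T^2)$ is a constant multiple of $\av{v_h}^\perp$. For a.e.\ $x$, all $\ell\in(0,1]$, and a.e.\ $y$ with $|y|\ls1$ and $y\cdot W(x)\gs0$, we have
\begin{align*}
g(x)-g(x+\ell y)&=-\ell\int_0^1y\cdot\nabla g(x+t\ell y)\,dt\\
&\ls\ell\int_0^1|W(x+t\ell y)-W(x)|\,dt=:e(y).
\end{align*}
Let $\zeta\gs0$ be a fixed smooth function of mass one supported in half of the unit disc. Rotate it so that $y\cdot W(x)\gs0$ on its support. At a Lebesgue point $x$, the mean of $|W-W(x)|$ over the disc of center $x$ and radius $a$ is at most $Ca\,\cM|\nabla W|(x)$. Hence
\[
\int\zeta e\,dy\ls C\ell^2\cM|\nabla W|(x).
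\]
If $\rho(x)>0$, the inequality $(1-t)_+^{1/(\gamma-1)}\gs1-Ct$ for $t\gs0$ gives
\[
\rho(x)\ls\rho(x+\ell y)+C\rho(x)^{2-\gamma}e(y).
\]
Integrate this against $\zeta$, insert $\rho=\rho_0+\Delta Z$, and move the Laplacian onto $\zeta$. For $\ell\ls\ell_0\ls1$ we obtain, at the point $x$,
\[
\rho\ls\rho_0+\omega_{\ell_0}+C\ell^{-2}\cM Z+C\ell^2\rho^{2-\gamma}\cM|\nabla W|,
\]
where
\[
\omega_{\ell_0}(x)=C\sup_{\ell\ls\ell_0}\int_{|y|\ls1}|\rho_0(x+\ell y)-\rho_0(x)|\,dy.
\]
By the maximal theorem and Lebesgue's differentiation theorem, $\norm{\omega_{\ell_0}}_\gamma\to0$ as $\ell_0\to0$.

Now optimize $\ell$ at each $x$, using
\[
\inf_{0<\ell\ls\ell_0}(X\ell^2+Y\ell^{-2})\ls2\sqrt{XY}+2Y\ell_0^{-2}\qquad(X,Y\gs0).
\]
After multiplication by $\rho^{\gamma-1}$, this yields, almost everywhere,
\[
\rho^\gamma\ls\rho^{\gamma-1}\big(\rho_0+\omega_{\ell_0}+C\ell_0^{-2}\cM Z\big)+C\rho^{\gamma/2}\big(\cM|\nabla W|\,\cM Z\big)^{1/2}.
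\]
H\"older's inequality and the maximal theorem give
\begin{align*}
\norm\rho_\gamma^\gamma\ls{}&\norm\rho_\gamma^{\gamma-1}\big(\norm{\rho_0}_\gamma+\norm{\omega_{\ell_0}}_\gamma+C\ell_0^{-2}\norm Z_\gamma\big)\\
&+C\norm\rho_\gamma^{\gamma/2}\big(\norm{\nabla v}_2\norm Z_2\big)^{1/2}.
\end{align*}
Let $j\to\infty$ with the help of \eqref{Zsmall}, and then let $\ell_0\to0$.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{prop.ws}
Let $(r,v)$ be an admissible weak solution of \eqref{fg}. Let $(\tilde r,\tilde v)$ be a smooth solution of \eqref{fgs} on $[0,T]$ with the same parameters and initial value, and with $\tilde\rho=1+\delta\tilde r>0$. Then $(r,v)=(\tilde r,\tilde v)$ on $[0,T]$.
\end{proposition}

\begin{proof}
Here the constants may depend on $\delta$, $\sigma$ and $\tilde r$. Put
\[
\cH=\int H_\delta(r|\tilde r),\qquad w=v-\tilde v,\qquad N=-\Delta\tilde v+\sigma\tilde\rho\,\tilde v\cdot\nabla\tilde v,
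\]
so that $\partial_\tau\tilde r=\curl N$. Let $\psi=H_\delta'(r)$, $\tilde\psi=H_\delta'(\tilde r)$ and $\tilde\Pi=\Pi_\delta(\tilde r)$. If $\delta>0$, then $H_\delta(r|\tilde r)$ is comparable to $|r-\tilde r|^2$ for bounded $\rho$ and to $\rho^\gamma$ for large $\rho$. Since $\cH$ is bounded, it follows that
\begin{equation}\label{rel}
\begin{gathered}
\norm{\rho-\tilde\rho}_{\gamma_0}+\norm{\Pi-\tilde\Pi}_1\ls C\cH^{1/2},\qquad |\{\rho=0\}|\ls C\cH,\\
\norm{\psi-\tilde\psi-H_\delta''(\tilde r)(r-\tilde r)}_1\ls C\cH.
\end{gathered}
\end{equation}
These bounds are immediate if $\delta=0$.

Combine the energy inequality from time $0$ with \eqref{pv} for $\varphi=\tilde\psi$, for which $\Phi=\tilde v$. This gives
\[
\cH(\tau)\ls\int_0^\tau\Big(-D(v)+\int\big[\nabla v:\nabla\tilde v-\sigma\rho v\otimes v:\nabla\tilde v-(r-\tilde r)\partial_\tau\tilde\psi\big]\Big).
\]
Since $\partial_\tau\tilde\psi=H_\delta''(\tilde r)\curl N$, \eqref{rel} and Lemma~\ref{lem.chain} give
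\begin{align*}
-\int(r-\tilde r)\partial_\tau\tilde\psi&\ls-\int(\psi-\tilde\psi)\curl N+C\cH\\
&=\int w\cdot N-\int_{\{\rho=0\}}v\cdot N+C\cH.
\end{align*}
The viscous terms add up to $-D(w)$, because $\dive\tilde v=0$. Moreover $\int\rho v\cdot\nabla|\tilde v|^2=0$, because $\rho v_h=\nabla^\perp\Pi$ and $\tilde v$ does not depend on $x_3$. The convective terms therefore add up to
\[
-\sigma\int\rho\,w\cdot(w\cdot\nabla\tilde v)-\sigma\int(\rho-\tilde\rho)\,w\cdot(\tilde v\cdot\nabla\tilde v).
\]
Only $w_h$ occurs in the first integral. Using \eqref{rel} again, we arrive at
\begin{equation}\label{gron}
\cH(\tau)+\int_0^\tau D(w)\ls C\int_0^\tau\Big(\cH+\cH^{1/2}\norm w_{H^1}+\int\rho|w_h|^2\Big).
\end{equation}

We have $\int\rho w=-\int(\rho-\tilde\rho)\tilde v$. Hence \eqref{poin} gives $\norm w_{H^1}\ls C\norm{\nabla w}_2+C\cH^{1/2}$. Next,
\[
\rho w_h=\nabla^\perp(\Pi-\tilde\Pi)-(\rho-\tilde\rho)\tilde v_h,
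\]
so $|(\rho w_h)^\ell|\ls C_\ell\cH^{1/2}$ by \eqref{rel}. Lemma~\ref{lem.var} now yields
\[
\int\rho|w_h|^2\ls C\ell^{2\theta}\norm{\nabla w}_2^2+C_\ell\cH.
\]
Choose $\ell$ small and absorb the gradient terms in \eqref{gron}. Gronwall's lemma gives $\cH=0$ and $\nabla w=0$, and then $w=0$.
\end{proof}

\subsection{Convergence in the energy norm}

We prove Theorem~\ref{thm2}. It is enough to prove \eqref{strong} along the subsequence constructed above, since the construction can be started from any subsequence. By Theorem~\ref{thm1} and Proposition~\ref{prop.ws}, $(r,v)=(\tilde r,\tilde v)$ on $[0,T]$. If $\delta_*=\sigma_*=0$ and $r_0$ is not smooth, we already know that $r=e^{-\tau\Delta^2}r_0$. In that case we apply Proposition~\ref{prop.ws} from arbitrarily small times in $S$ to get $v=\tilde v$. In every case $\cE$ is continuous, and multiplying \eqref{fgs} by $\tilde\psi$ gives $\cE'=-D(\tilde v)$ for $\tau>0$.

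Let $R_n(\tau)\gs0$ denote the first integral in \eqref{strong}. Then
\begin{equation}\label{Rn}
R_n=E_n-\int H_{\delta_n}(\tilde r)-\int H_{\delta_n}'(\tilde r)(\av{r_n}-\tilde r)=E_n-\cE+o(1)
\end{equation}
uniformly on $[\tau_0,T]$ for finite $T$, by the convergence in $C_w$. Given $a>0$, choose finitely many $s_j\in S$ such that every $\tau\in[\tau_0,T]$ has some $s_j\ls\tau$ with $\cE(s_j)\ls\cE(\tau)+a$. This is possible with $\tau_0=0$ when $0\in S$. By \eqref{S},
\[
E_n(\tau)\ls E_n(s_j)\ls\cE(\tau)+a+o(1).
\]
Hence $R_n\to0$ uniformly, and $E_n(T)\to\cE(T)$. For $s\in S$ with $s\ls\tau_0$,
\[
\limsup_n\int_s^TD(v_n)\ls\cE(s)-\cE(T)=\int_s^TD(\tilde v).
\]
So the weak convergence of $\nabla v_n$ is strong on $(s,T)$. Since $\int\rho_n\tilde v\to\int\tilde\rho\tilde v=0$, \eqref{poin} gives the convergence in $L^2(\tau_0,T;H^1)$.

It remains to consider $T=\infty$ when $\delta_*=0$. For a smooth solution of \eqref{fgs} with $\delta=0$, multiplication by $\Delta\tilde r$ gives
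\[
\frac12\frac d{d\tau}\norm{\nabla\tilde r}_2^2+\norm{\nabla\Delta\tilde r}_2^2=0.
\]
By Agmon's inequality, $\norm{\nabla\tilde r}_\infty^4\ls C\norm{\nabla\tilde r}_2^2\norm{\nabla\Delta\tilde r}_2^2$ is integrable in time. The nonlinear term equals $\sigma_*\curl\dive(\tilde v\otimes\tilde v)$. For every integer $j\gs1$, the product estimate and interpolation therefore give
\begin{align*}
\frac12\frac d{d\tau}\norm{\tilde r}_{\dot H^j}^2+\norm{\tilde r}_{\dot H^{j+2}}^2&\ls C_{j,\sigma_*}\norm{\nabla\tilde r}_\infty\norm{\tilde r}_{\dot H^{j+1}}\norm{\tilde r}_{\dot H^{j+2}}\\
&\ls\frac12\norm{\tilde r}_{\dot H^{j+2}}^2+C_{j,\sigma_*}\norm{\nabla\tilde r}_\infty^4\norm{\tilde r}_{\dot H^j}^2.
\end{align*}
Thus $\tilde r$ is global and bounded in every $H^j$. It has mean zero and $\norm{\nabla\tilde r}_2$ decays exponentially, so $\norm{\tilde r(\tau)}_\infty\to0$ as $\tau\to\infty$. The same is clear for $e^{-\tau\Delta^2}r_0$.

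For $s\in S$ and large $n$, \eqref{en}, \eqref{poin} and the first equality in \eqref{Rn} give
\[
\sup_{\tau\gs s}R_n+\int_s^\infty\norm{v_n}_{H^1}^2\ls CE_n(s)+C\sup_{\tau\gs s}\big(\norm{\tilde r}_\infty+\norm{\tilde r}_\infty^2\big).
\]
The right-hand side tends to zero as $n\to\infty$ and then $s\to\infty$, and so does $\int_s^\infty\norm{\tilde v}_{H^1}^2$. This proves Theorem~\ref{thm2}.\hfill$\Box$

\subsection{The infinite layer}

We prove Theorem~\ref{thm3}, dropping the index $\eps$. Here $\kappa=\eps$ and $\sigma=\eta=\eps^{1-\alpha}$. By \eqref{Hsize}, $|\{\rho<1/2\}|\ls C\delta^2$. Hence
\[
\norm v_2^2\ls2\int\rho|v|^2+|\{\rho<1/2\}|^{2/3}\norm v_6^2\ls C\eta^{-2}+C\delta^{4/3}\norm v_{H^1}^2.
\]
For small $\eps$ this gives $\norm v_2\ls C\eta^{-1}(1+\norm{\nabla v}_2)$. For $6\ls s<\infty$ we also have
\[
\norm{v-\av v}_6\ls C\norm{\nabla v}_2,\qquad \norm{\av v}_{L^s(\Real^2)}\ls C_s\norm v_2^{2/s}\norm{\nabla v}_2^{1-2/s}.
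\]
On a bounded set $Q\subset\Omega$ it follows that
\[
\norm v_{L^2(0,T;L^6(Q))}\ls C_{T,Q,s}\,\eta^{-2/s}.
\]
Moreover, $\norm{\rho-1}_{L^\gamma(Q)}\ls C_Q\delta^{\min(1,2/\gamma)}$ by \eqref{Hsize}. Both $\eta$ and $\delta$ are positive powers of $\eps$. Taking $s$ large, we conclude that
\[
m-v\to0,\qquad \sigma\rho v\otimes v\to0,\qquad \eta^2m\to0\quad\text{in }L^1((0,T)\times Q).
\]

By \eqref{Hsize} again, $r\mathbf 1_{\{\rho\ls2\}}$ is bounded in $L^\infty(L^2)$, while $r\mathbf 1_{\{\rho>2\}}$ and $\Pi-r$ are $O(\delta)$ in $L^\infty(L^1)$. Let $\bar r\in L^\infty(L^2)$ be a limit point of $r$ in distributions. The momentum equation gives $\partial_3\bar r=0$ and $v_h\to\nabla^\perp\bar r$ in distributions. We may now pass to the limit in \eqref{pv} for compactly supported $\varphi$. The term $\eta^2m(0)$ vanishes by the energy bound. We find
\[
\partial_\tau\bar r+\Delta^2\bar r=0,\qquad \bar r(0)=r_0.
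\]
The only solution in $L^\infty(L^2)$ is $e^{-\tau\Delta^2}r_0$, so the whole family converges.\hfill$\Box$

\begin{thebibliography}{00}

\bibitem{BFP} E. Bocchi, F. Fanelli, C. Prange, Anisotropy and stratification effects in the dynamics of fast rotating compressible fluids, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire, 39 (2022), 647--704.

\bibitem{BD} D. Bresch, B. Desjardins, Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model, Comm. Math. Phys., 238 (2003), 211--223.

\bibitem{BJ} D. Bresch, P.-E. Jabin, Global existence of weak solutions for compressible Navier--Stokes equations: thermodynamically unstable pressure and anisotropic viscous stress tensor, Ann. of Math., 188 (2018), 577--684.

\bibitem{CT} B. Cheng, E. Tadmor, Long-time existence of smooth solutions for the rapidly rotating shallow-water and Euler equations, SIAM J. Math. Anal., 39 (2008), 1668--1685.

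\bibitem{CR} B. Cushman-Roisin, Frontal geostrophic dynamics, J. Phys. Oceanogr., 16 (1986), 132--143.

\bibitem{Dan} R. Danchin, Global existence in critical spaces for compressible Navier--Stokes equations, Invent. Math., 141 (2000), 579--614.

\bibitem{Fan} F. Fanelli, Incompressible and fast rotation limit for barotropic Navier--Stokes equations at large Mach numbers, Physica D, 428 (2021), 133049.

\bibitem{FGGN} E. Feireisl, I. Gallagher, D. G\'erard-Varet, A. Novotn\'y, Multi-scale analysis of compressible viscous and rotating fluids, Comm. Math. Phys., 314 (2012), 641--670.

\bibitem{FGN} E. Feireisl, I. Gallagher, A. Novotn\'y, A singular limit for compressible rotating fluids, SIAM J. Math. Anal., 44 (2012), 192--205.

\bibitem{FJN} E. Feireisl, B. J. Jin, A. Novotn\'y, Relative entropies, suitable weak solutions, and weak-strong uniqueness for the compressible Navier--Stokes system, J. Math. Fluid Mech., 14 (2012), 717--730.

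\bibitem{FN} E. Feireisl, A. Novotn\'y, Multiple scales and singular limits for compressible rotating fluids with general initial data, Comm. Partial Differential Equations, 39 (2014), 1104--1127.

\bibitem{FNP} E. Feireisl, A. Novotn\'y, H. Petzeltov\'a, On the existence of globally defined weak solutions to the Navier--Stokes equations, J. Math. Fluid Mech., 3 (2001), 358--392.

\bibitem{FW1} M. Fujii, K. Watanabe, Compressible Navier--Stokes--Coriolis system in critical Besov spaces, arXiv:2411.02191.

\bibitem{FW2} M. Fujii, K. Watanabe, Global strong solutions to the compressible Navier--Stokes--Coriolis system for large data, preprint.

\bibitem{GSR} I. Gallagher, L. Saint-Raymond, Weak convergence results for inhomogeneous rotating fluid equations, J. Anal. Math., 99 (2006), 1--34.

\bibitem{HHL} C. Hao, L. Hsiao, H.-L. Li, Cauchy problem for viscous rotating shallow water equations, J. Differential Equations, 247 (2009), 3234--3257.

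\bibitem{Hed} L. I. Hedberg, On certain convolution inequalities, Proc. Amer. Math. Soc., 36 (1972), 505--510.

\bibitem{LM} V. D. Larichev, J. C. McWilliams, Weakly decaying turbulence in an equivalent-barotropic fluid, Phys. Fluids A, 3 (1991), 938--950.

\bibitem{LLLY} C. Li, M. Li, Y. Li, M. Yang, Low Mach number limit for large-data solutions of the rotating compressible Navier--Stokes equations, arXiv:2612.09324.

\bibitem{Lions} P.-L. Lions, Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models, Oxford University Press, 1998.

\bibitem{LiM} P.-L. Lions, N. Masmoudi, Une approche locale de la limite incompressible, C. R. Acad. Sci. Paris S\'er. I Math., 329 (1999), 387--392.

\end{thebibliography}
\end{document}
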